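\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\PP{{\mathbb P}}
\newcommand\DD{{\mathbb D}}
\newcommand\sO{{\mathcal O}}
\newcommand\sE{{\mathcal E}}
\newcommand\sG{{\mathcal G}}
\newcommand\sL{{\mathcal L}}
\newcommand\sU{{\mathcal U}}
\newcommand\sX{{\mathcal X}}
\newcommand\sZ{{\mathcal Z}}
\newcommand\ee{{\mathbf e}}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\rank}{rank}
\newcommand\proof{\noindent{\bf Proof.\ }}
\newcommand\qed{\hspace*{\fill}Q.E.D.\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
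\newtheorem{re}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newenvironment{remark}{\begin{re}\normalfont}{\end{re}}
\newenvironment{example}{\begin{ex}\normalfont}{\end{ex}}

\begin{document}
\title{Kodaira Dimension of Subvarieties\\ and the Holonomy of the Normal Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The subject of this article is the extent to which a submanifold $A$ and its normal bundle $N$ bound the Kodaira dimension of an ambient manifold $X$. For a general fiber $A$ of a fibration, the easy addition formula \cite{Ue} reads
$$\kappa(X)\le \kappa(A)+\cod_XA. \eqno(*)$$
Peternell, Schneider and Sommese \cite{PSS} proved $(*)$ for any submanifold of a projective manifold such that a symmetric power of $N$ is generically spanned. When $A$ has a good minimal model, they also proved it for nef $N$, and for pseudo-effective $N$ of rank one. Good minimal models have now been constructed in all dimensions in the preprints \cite{OAI,HJL}, so $(*)$ for nef normal bundles should be regarded as known. We weaken the hypothesis, improve the bound by a correction term, describe the case of equality in $(*)$, and show that the improved bound is optimal. Here we state the results for manifolds.

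Call $N$ {\em generically semipositive} if all its torsion free quotients have pseudo-effective determinant. Each of the three conditions above implies this, and the tangent bundle of a K3 surface is generically semipositive without satisfying any of them. Let $F$ be a general fiber of the Iitaka fibration of a good minimal model of $A$, and let $C\subset F$ be a general complete intersection curve of high degree. We can view $C$ as a curve in $A$, and $N_C$ is nef. If it has degree zero, it carries a canonical flat connection. The Zariski closure $\Gamma$ of the monodromy is the {\em holonomy group}, and we let $\delta$ be the dimension of a general orbit of $\Gamma$ in a fiber of $N$. If the degree is positive, or if there is no such curve, we put $\delta=0$.

\begin{theorem}\label{A}
Let $A$ be a submanifold of a projective manifold $X$ with generically semipositive normal bundle. Then
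$$\kappa(X)\le\kappa(A)+\cod_XA-\delta .$$
If $\kappa(X)=\kappa(A)+\cod_XA\ge0$ and $A$ is not of general type, then $\Gamma$ is finite, and the Iitaka fiber of $X$ is, up to birational equivalence, a deformation of a finite cover of $F$ which is \'etale in codimension one.
\end{theorem}

Positivity of $N$ is in fact only needed along $C$. The inequality holds for any normal compact $X$ and any projective log canonical $A$ with $\cod_A(A\cap\Sing X)\ge2$; see (\ref{main}). For arbitrary normal pairs, the setting proposed in \cite{PSS}, we show that $(*)$ is false even when $N$ is nef (\ref{counter}).

The second main result says that the correction term is exactly right for every nef bundle on every abelian variety.

\begin{theorem}\label{B}
Let $N$ be a nef bundle of rank $r\ge1$ on an abelian variety $A$ of positive dimension. Consider all projective manifolds $X$ which contain $A$ with normal bundle $N$.
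\begin{enumerate}
\item Suppose that $N$ is a successive extension of line bundles $L_1,\dots,L_r\in\Pic^0(A)$ and that $\bigotimes L_i^{m_i}\simeq\sO_A$ for some positive integers $m_i$. Then the maximum of $\kappa(X)$ is $r-\delta$.
\item In all other cases $\kappa(X)=-\infty$ for every such $X$.
\end{enumerate}
\end{theorem}

For instance, if $N=\bigoplus L_i$, then $\delta$ is the rank of the subgroup of $\Pic^0(A)$ generated by the $L_i$. For the indecomposable unipotent bundle of rank $r\ge2$ on an elliptic curve, $\delta=1$ and the maximum is $r-1$.

Theorem \ref{A} relies on \cite{OAI,HJL} for the existence of good minimal models and for nothing else. Theorem \ref{B} is independent of these preprints. So is the estimate
$$\kappa(L)\le\kappa_\sigma(L_A)+\cod_XA,$$
which we prove for every line bundle $L$ on $X$ when $N$ is generically semipositive; here $\kappa_\sigma$ is Nakayama's numerical dimension. Its proof also gives $(*)$ for K\"ahler submanifolds with a good minimal model (\ref{kaehler}).

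Apart from \cite{PSS}, the closest earlier work is that of Peternell \cite{Pe} and Lau \cite{La1,La2}. They show that pseudo-effective divisors restrict to pseudo-effective divisors on $A$ if $N$ has a generically spanned symmetric power, respectively is nef. Lau also treats big divisors, and bounds numerical dimensions when $N$ is ample.

\section{Preliminaries}

We work over $\C$. By a {\em normal pair} $(X,A)$ we mean an irreducible normal compact complex space $X$ of dimension $n$, together with an irreducible normal subvariety $A$ of positive dimension and of codimension $r\ge1$, such that $\cod_A(A\cap\Sing X)\ge2$. Let $A^0\subset A$ be the set where both $A$ and $X$ are smooth. We write $N$ both for the normal bundle on $A^0$ and for its total space. On $A^0$ we have $K_X|_A=K_A-\det N$. As in \cite{PSS}, $\kappa(X)$ and $\kappa(A)$ are the Iitaka dimensions of the reflexive canonical sheaves. A Weil divisor on a normal projective variety is pseudo-effective if its sum with any ample $\Q$-divisor has an effective multiple up to linear equivalence.

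Let $A$ be projective and log canonical. A {\em good model} of $A$ is a birational map $A\dashrightarrow A'$ whose inverse contracts no divisor, together with a contraction $f:A'\to Z$ of normal projective varieties, of one of the following types:
\begin{enumerate}
\item[(I)] $A'$ is a minimal model and $K_{A'}$ is $\Q$-linearly equivalent to the pull back of an ample $\Q$-divisor on $Z$, so that $\dim Z=\kappa(A)$;
\item[(II)] $\dim Z<\dim A$ and $-K_{A'}$ is $f$-ample.
\end{enumerate}
If $K_A$ is not pseudo-effective, there is a model of type (II) by \cite[Theorem 1.7]{HH}, and by \cite{BCHM} if $A$ is smooth. Otherwise there is one of type (I), by the following result.

\begin{theorem}[{\cite[Theorem 11.1]{OAI}, \cite[Theorem 1.1]{HJL}}]\label{gmm}
A log canonical variety which is projective over a quasi-projective base, and whose canonical divisor is pseudo-effective over the base, has a good minimal model over the base.
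\end{theorem}

Fix a good model. Outside a subset of codimension at least two, $A'$ is isomorphic to an open subset of $A^0$. A general fiber $F$ of $f$ is normal and meets this open set in a smooth variety $F^0$ with $\cod_F(F\setminus F^0)\ge2$. Put $e=\dim F$. If $e\ge1$, fix a very ample divisor on $A'$. A {\em test curve} is the intersection of a general $F$ with $e-1$ general members of its linear system. Test curves are smooth connected projective curves in $A^0$, and they form an irreducible family which dominates $A$. We have $K_A\cdot C=0$ in case (I) and $K_A\cdot C<0$ in case (II).

We say that $N$ is {\em nef on test curves} if, for some choice of the good model and of the very ample divisor, $N_C$ is nef for a general test curve $C$. This choice is then kept fixed. For $e=0$ the condition is empty.

\section{The basic map}

Let $(X,A)$ be a normal pair and $L$ a reflexive sheaf of rank one on $X$. A nonzero section $s$ of $tL$ vanishing to order exactly $k$ along $A^0$ has an {\em initial form} in $H^0(A^0,S^kN^*\otimes tL)$. We regard it as a section of the pull back of $tL$ to $N$, homogeneous of degree $k$ on the fibers. In \cite[2.1]{PSS} initial forms are counted. We use instead the map which they define.

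\begin{proposition}\label{basic}
Suppose that $\kappa=\kappa(L)\ge0$. Then there are $t>0$ and nonzero sections $s_0,\dots,s_\kappa$ of $tL$ whose initial forms $\sigma_i$ define a map
$$\Phi=[\sigma_0:\dots:\sigma_\kappa]:N\dashrightarrow\PP^\kappa$$
of generic rank $\kappa$.
\end{proposition}

\proof For $\kappa=0$ take any nonzero section. Otherwise choose $\kappa+1$ sections of a multiple of $L$ which define a dominant map $X\dashrightarrow\PP^\kappa$. Blow up $A$, resolve the map, apply the flattening theorem \cite{Hi}, and normalize. This gives a smooth projective modification $Y$ of $\PP^\kappa$ and an equidimensional map $X'\to Y$ from a normal modification of $X$. The order of vanishing along $A$ is the order along a prime divisor $E\subset X'$, which is bimeromorphic to the bundle of lines in $N$. By equidimensionality the image of $E$ is either $Y$ or a prime divisor $D$.

In the first case let $g_1,\dots,g_\kappa$ be a transcendence basis of $\C(Y)$. Their initial forms are their restrictions to $E$, and these have generically independent differentials. In the second case let $g_1,\dots,g_{\kappa-1}\in\C(Y)$ restrict to a transcendence basis of $\C(D)$, and let $g_\kappa\neq0$ vanish along $D$. The first $\kappa-1$ initial forms have independent differentials and are homogeneous of degree zero on $N$. The last has positive degree, so its differential is independent of the others.

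Finally write $g_i=s_i/s_0$, where the $s_i$ are forms of one degree in the chosen sections, and use that initial forms are multiplicative. \qed

If $A$ is projective, then $N$ and $\Phi$ are algebraic, since the sheaves involved extend to reflexive sheaves on $A$.

\section{Generically semipositive and numerically flat sheaves}

A vector bundle $\sE$ on a projective manifold is {\em numerically flat} if $\sE$ and $\sE^*$ are nef. On a curve this means that $\sE$ is nef of degree zero. By Simpson \cite[Corollary 3.10 and the remarks after it]{Si}, such bundles carry canonical flat connections. They are compatible with tensor operations and pull backs, they agree with the unitary connection on unitary flat bundles, and all homomorphisms between numerically flat bundles are parallel. In particular all holomorphic sections are parallel.

Let $\Hol(\sE)\subset GL(\sE_x)$ be the Zariski closure of the monodromy group (for stable bundles compare \cite{BK}), and let $\delta(\sE)$ be the dimension of its general orbit in $\sE_x$. Thus $\delta(\sE)=0$ if and only if $\Hol(\sE)$ is finite. For a nef bundle of positive degree on a curve we put $\delta=0$.

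\begin{lemma}\label{test}
Let $(X,A)$ be a normal pair such that $A$ is projective and has a good model. If $N$ is generically semipositive, then it is nef on test curves.
\end{lemma}

\proof Fix a very ample divisor $H$ on $A'$. Consider the Harder--Narasimhan filtration, with respect to $H$, of the reflexive extension of $N$ to the geometric generic fiber of $f$. By uniqueness it is defined over $\C(Z)$. So its last quotient comes from a torsion free quotient $Q$ of $N$ on $A$. Since $\det Q$ is pseudo-effective and the test curves dominate $A$, we have $\det Q\cdot C\ge0$. Hence all graded pieces have nonnegative slope.

By Flenner's theorem \cite{Fl}, a semistable sheaf on a normal projective variety in characteristic zero stays semistable on a general complete intersection curve of members of $|mH|$ for $m\gg0$. So for the test curves defined by $mH$, the bundle $N_C$ is a successive extension of semistable bundles of nonnegative degree, hence nef. \qed

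An $\mathbb R$-effective normal sheaf in the sense of \cite{PSS} is also nef on test curves. Indeed a general test curve avoids any given subset of codimension two, so a symmetric power of $N_C$ is the tensor product of a generically spanned bundle and a nef bundle.

\begin{lemma}\label{inj}
Let $F$ be a general fiber of a good model, $e\ge1$, and let $\sE$ be an algebraic vector bundle on $F^0$ which is numerically flat on the general test curve in $F$. Then sections of $\sE$ which are linearly independent over $\C$ have linearly independent values at a general point.
\end{lemma}

\proof Let $b_1,\dots,b_p$ be sections with generically independent values, and let $b=\sum g_ib_i$ be a section, where $g_i\in\C(F)$. It suffices to show that the $g_i$ are constant. On a general test curve $C\subset F$ all these sections are parallel, so $g_i|_C$ is constant. But $C$ meets any given prime divisor of $F$ in general points. Hence $g_i$ has no polar divisor, and it is constant because $F$ is normal and projective. \qed

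The next lemma needs no projectivity. A line bundle on a compact complex manifold is pseudo-effective if it has a singular metric with semipositive curvature current.

\begin{lemma}\label{tensor}
Let $N$ be a generically semipositive vector bundle on a compact complex manifold, and let $\sG\ne0$ be a coherent subsheaf of $\bigoplus_{k\le k_0}S^kN^*$. Then $-\det\sG$ is pseudo-effective.
\end{lemma}

\proof Fix a Gauduchon metric $\omega$. All quotients of $N$ have nonnegative $\omega$-degree. By \cite[Theorem 1.5]{LZZ}, this implies that for each $\epsilon>0$ there is a hermitian metric on $N$ with mean curvature $\ge-\epsilon$. The induced metric on $\bigoplus S^kN^*$ has mean curvature $\le k_0\epsilon$. The Chern--Weil formula for subsheaves gives $\deg_\omega\sG\le0$ as $\epsilon\to0$. By \cite[Lemme 3.3]{Lam}, a line bundle of nonnegative degree for all Gauduchon metrics is pseudo-effective. \qed

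\section{Main Results}

Theorem \ref{A} follows from (\ref{test}) and the next two theorems.

\begin{theorem}\label{main}
Let $(X,A)$ be a normal pair with $A$ projective and log canonical. Assume that $N$ is nef on test curves. Let $\delta=\delta(N_C)$ for a general test curve $C$, and $\delta=0$ if $e=0$. Then
$$\kappa(X)\le\kappa(A)+\cod_XA-\delta.$$
If $\kappa(X)\ge0$ and $e\ge1$, then $N_C$ is numerically flat.
\end{theorem}

\proof We may assume $e\ge1$ and $\kappa=\kappa(X)\ge0$. Apply (\ref{basic}) to $L=K_X$, and let $k_i$ be the degree of $\sigma_i$. We have
$$K_X\cdot C=K_A\cdot C-\deg N_C\le0.$$
If this number were negative, the dual of $(S^{k_0}N^*\otimes tK_X)_C$ would be ample. Then $\sigma_0$ would vanish on the general test curve, hence identically. Therefore the good model has type (I), and both $N_C$ and $K_X|_C$ are numerically flat.

Let $F$ be a general fiber and let $W$ be the closure of $\Phi(N|_{F^0})$. As $N|_{F^0}$ has codimension $\kappa(A)$ in $N$ and passes through a general point,
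$$\dim W\ge\kappa-\kappa(A).$$
For a form $P$ of degree $d$ on $\PP^\kappa$, the expression $P(\sigma_0,\dots,\sigma_\kappa)$ is a section of the bundle $\bigoplus_{k\le d\max k_i}S^kN^*\otimes dtK_X$. Apply (\ref{inj}) to these bundles for all $d$. It follows that for very general $x\in F^0$, every form which vanishes on $\Phi(N_x)$ vanishes on $W$. Hence
\begin{equation}\label{W}
\overline{\Phi(N_x)}=W .
\end{equation}
A lower bound on the rank of $d\Phi$ along the fibers of $N$ is an open condition. So $\dim\Phi(N_x)\ge\kappa-\kappa(A)$ for all $x$ in a dense Zariski open subset of $A^0$.

Choose such a point $x$ on the general test curve $C$. The sections $\sigma_i|_C$ are parallel. Therefore the monodromy multiplies the polynomials $\sigma_i(x)$ on $N_x$ by a common character, determined by the flat line bundle $tK_X|_C$. So $\Phi|_{N_x}$ is invariant under the monodromy group and under its Zariski closure. Its general fibers thus have dimension at least $\delta$, and
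$$\kappa-\kappa(A)\le\dim\Phi(N_x)\le r-\delta .$$
\qed

\begin{theorem}\label{equality}
In (\ref{main}) assume that $X$ and $A$ are projective manifolds, that $e\ge1$, and that $\kappa(X)=\kappa(A)+\cod_XA\ge0$. Then $\Hol(N_C)$ is finite. Moreover, for very general $F$ there are a finite cover $\tilde F\to F$, \'etale in codimension one, and a flat projective family over a smooth curve, such that
\begin{enumerate}
\item all fibers are varieties with canonical singularities and torsion canonical class;
\item the very general fiber is birational to a very general Iitaka fiber of $X$;
\item one fiber is birational to $\tilde F$.
\end{enumerate}
\end{theorem}

\proof By (\ref{main}) we have $\delta=0$, so the holonomy is finite. We keep the notation of the last proof. Now $n-\kappa=e$ and $\dim W=r$. Choose a very general point $v\in N_x$ over a very general $x\in F$. Then $\Phi$ is a submersion at $v$ and $\Phi|_{N_x}$ is an immersion at $v$. Let $T$ be the component through $v$ of the fiber of $\Phi$; it has dimension $e$. By (\ref{W}) the fiber of the restriction of $\Phi$ to $N|_{F^0}$ also has dimension at least $e$ at $v$. So an open part of $T$ lies over $F^0$, and $T\dashrightarrow F$ is dominant and generically finite. Let $\tilde F$ be the normalization of $F$ in $\C(T)$.

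We show that $\tilde F\to F$ has no branch divisor. Let $C\subset F$ be a general test curve and $\tilde C\subset\tilde F$ its preimage, a smooth connected curve. We have a generically injective rational map $\tilde C\dashrightarrow N_C$. At a general point of its image, $\Phi$ is immersive on the fiber of $N$, so the level set of $\Phi$ in $N_C$ is locally contained in a smooth curve. This level set contains the image of $\tilde C$. It also contains the horizontal leaf, because the $\sigma_i|_C$ are parallel. Hence our map is a parallel section of the pull back of $N_C$. In a flat local trivialization it is the product of $\tilde C\to C$ and a constant. Since it is generically injective, $\tilde C\to C$ is unramified. As $C$ would meet a branch divisor transversally in general points, there is none.

Next let $\sX\to\C$, with coordinate $\epsilon$, be the deformation of $X$ to the normal bundle of $A$. It is smooth over $\C$, with fiber $N$ over $0$ and fiber $X$ elsewhere. The sections $\epsilon^{-k_i}s_i$ extend to $\sX$ and restrict to $\sigma_i$ on $N$. Together with $\epsilon$ they define a map $\sX\dashrightarrow\PP^\kappa\times\C$ which is a submersion at $v$. Let $\sG$ be the component through $v$ of the preimage of $\{w\}\times\C$, where $w=\Phi(v)$. It is smooth over $\C$ at $v$, and $T$ is a component of its central fiber. For $\epsilon\ne0$ general, its fiber consists of components of the fiber of $[s_0:\dots:s_\kappa]$ over $[\epsilon^{k_0}w_0:\dots:\epsilon^{k_\kappa}w_\kappa]$. For very general $\epsilon$ this is a very general point of $\PP^\kappa$. Since $\kappa=\kappa(X)$, these components are birational to very general Iitaka fibers.

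The rest is a standard argument on degenerations; compare \cite{Fu,Ta}. After compactification, Stein factorization and semistable reduction, we may assume that $\sG$ is a projective semistable family with connected fibers over a smooth curve. Some fiber $\sG_0$ still has a component birational to $T$, because the family was smooth at $v$. By (\ref{gmm}) and \cite[Corollary 2.9]{HX}, a relative minimal model program with scaling ends with a $\Q$-factorial terminal family $\sG'$. Its canonical class is relatively $\Q$-linearly trivial, and $(\sG',\sG'_0)$ is dlt.

Since $F$ has canonical singularities and $K_F\sim_\Q0$, a resolution of $\tilde F$ carries a nonzero pluricanonical form $\omega$. Divisors contracted by the program are uniruled, so $T$ survives as a normal component $T'$ of $\sG_0'$. Adjunction gives $K_{T'}+\mathrm{Diff}\sim_\Q0$, where $\mathrm{Diff}$ is effective and contains the intersections with the other components. The divisor of $\omega$ on $T'$ is effective as well, so both divisors vanish. Thus $\sG'_0=T'$. Also $\omega$ generates a multiple of $K_{T'}$ and is regular on a resolution, so $T'$ has canonical singularities. Removing finitely many other fibers gives the family. \qed

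We turn to arbitrary line bundles. Here minimal models play no role.

\begin{theorem}\label{numerical}
Let $A$ be a compact submanifold of a compact complex manifold $X$ with generically semipositive normal bundle, and let $L$ be a line bundle on $X$ with $\kappa(L)\ge0$. Then there are an effective divisor $D$ on $A$ and $m>0$ such that $mL_A-D$ is pseudo-effective and
$$\kappa(L)\le\kappa(D)+\cod_XA.$$
\end{theorem}

\proof Take $\Phi$ from (\ref{basic}) and put $W_x=\overline{\Phi(N_x)}$. These varieties have dimension at most $r$ and bounded degree, so they are cut out as sets by forms of a fixed degree $d$. Let $\sG$ be the image of
$$H^0(\PP^\kappa,\sO(d))\otimes\sO_A\to\bigoplus_kS^kN^*\otimes dtL_A,\qquad P\mapsto P(\sigma_0,\dots,\sigma_\kappa).$$
It is globally generated, so $\det\sG=\sO(D)$ with $D$ effective. By (\ref{tensor}), $mL_A-D$ is pseudo-effective for $m=dt\rank\sG$.

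Where this homomorphism has maximal rank, its kernel defines a map $\gamma$ from $A$ to a Grassmannian. The Pl\"ucker coordinates of $\gamma$ are sections of $\sO(D)$, so $\gamma$ has rank at most $\kappa(D)$. The kernel at $x$ determines $W_x$. Hence over a general fiber of $\gamma$ the map $\Phi$ takes its values in a single $W_x$. The generic rank of $\Phi$ is therefore at most $\kappa(D)+r$. \qed

\begin{corollary}\label{kaehler}
Let $X$ and $A$ be as in (\ref{numerical}).
\begin{enumerate}
\item If $A$ is projective, then $\kappa(L)\le\kappa_\sigma(L_A)+\cod_XA$ for all line bundles $L$.
\item Let $A$ be K\"ahler. If $K_A$ is not pseudo-effective, or if $A$ has a good minimal model (for their existence see \cite{HL}), then $\kappa(X)\le\kappa(A)+\cod_XA$.
\end{enumerate}
\end{corollary}

\proof (1) We have $\kappa(D)\le\kappa_\sigma(D)\le\kappa_\sigma(L_A)$ by \cite[V.2.7]{Na}.

(2) Suppose $\kappa(X)\ge0$ and take $L=K_X$. As $\det N$ is pseudo-effective, so are $mK_A-D$ and $K_A$. We must show $\kappa(D)\le\kappa(A)$ (compare \cite[Remark 3.3]{Pe}), and may assume $e=\dim A-\kappa(A)\ge1$. Take a common K\"ahler resolution $p:\hat A\to A$, $q:\hat A\to A'$ of $A$ and its good minimal model, on which the moving part $M$ of $|lp^*D|$ is free for a sufficiently divisible $l$. Let $\omega$ be a K\"ahler class on $A'$ and put $\alpha=(q^*K_{A'})^{\kappa(A)}(q^*\omega)^{e-1}$. This is a product of semipositive classes with $p^*K_A\cdot\alpha=0$. Hence $M\cdot\alpha=0$. So $|M|$ contracts the general Iitaka fiber, and $\kappa(D)\le\kappa(A)$. \qed

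\begin{example}
Let $A$ be the diagonal in $X=S\times S$, where $S$ is a projective K3 surface. The bundle $N=T_S$ is stable of degree zero for every polarization, hence generically semipositive. It is not nef, and its symmetric powers have no sections. The bundle $S^6T_S$ is stable, and remains so on general curves $C$ of high degree. No proper algebraic subgroup of $SL_2$ acts irreducibly on $S^6\C^2$, so $\Hol(N_C)=SL_2$ and $\delta=2$. Thus (\ref{main}) gives the exact bound $\kappa(X)\le0$.
\end{example}

\begin{example}\label{counter}
The hypothesis on the singularities of $A$ in (\ref{main}) cannot be dropped. The following construction imitates the suspensions of automorphisms in \cite[\S15]{Ue}. Let
$$S=\{x_1^4+x_2^4+x_3^4=0\}\subset\PP^3$$
be the cone over a smooth plane quartic. It is normal and $K_S$ is trivial. Let $\C^*$ act by scaling $x_0$. It acts on $H^0(K_S)$ with weight $\pm1$, and it fixes a smooth point $p\in S\cap\{x_0=0\}$. Let $P\to E$ be the $\C^*$-bundle of a non-torsion line bundle $M$ of degree zero on an elliptic curve. Let $c\in\C^*$ act on $S\times S$ by $(c,c^{-1})$, and put
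$$X=P\times^{\C^*}(S\times S),\qquad A=P\times^{\C^*}(S\times\{p\}).$$
Both are normal and projective, and $A\cap\Sing X$ is the curve of vertices in the threefold $A$. The normal sheaf is the pull back of $\sO_E\oplus M^{\pm1}$, hence nef. The weights on $K_{S\times S}$ cancel, so $K_X$ is trivial, while $K_A$ is the pull back of $M^{\pm1}$. Thus $\kappa(X)=0$ and $\kappa(A)=-\infty$.
\end{example}

\section{Sharpness of the bound}

In this section we prove Theorem \ref{B}. We shall embed a neighborhood of the zero section of $N$ into a degenerating family of abelian varieties over a polydisc of dimension $r-\delta$. The following lemma then produces $X$.

\begin{lemma}\label{alg}
Let $y:\sX\to\DD$ be a projective surjective map from a connected complex manifold to a polydisc around $0\in\C^s$, $s\ge1$. Assume that all components of the general fiber have positive geometric genus. Let $A\subset y^{-1}(0)$ be a connected compact submanifold of $\sX$. Then there is a projective manifold $X$ with $\kappa(X)\ge s$ which contains $A$ with the same normal bundle.
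\end{lemma}

\proof Let $n=\dim\sX$. After shrinking $\DD$, we have $\sX\subset\PP^m\times\DD$, defined by finitely many forms with coefficients in $\sO=\C\{y\}$. These define a regular subscheme of $\PP^m_\sO$. So it is locally cut out by $c=m+s-n$ equations, and its generic fiber is smooth. It descends, with both properties, to a subscheme $\sX_S\subset\PP^m_S$ for a finitely generated $\C[y]$-algebra $S\subset\sO$. Choose $0\ne d\in S$ such that $\sX_S$ is smooth over $\Spec S[1/d]$. This base is connected, and general fibers of $y$ occur among the fibers over it. Hence all components of all these fibers have positive geometric genus.

Fix $k\gg0$. By Artin approximation \cite[Theorem 1.10]{Ar}, there are a connected affine \'etale neighborhood $(Y,o)$ of $0\in\C^s$ and a homomorphism of $\C[y]$-algebras $S\to\sO(Y)$ which agrees with the inclusion $S\subset\sO$ modulo $(y)^k$. Let $X'\to Y$ be the pull back of $\sX_S$. It agrees with $\sX$ modulo $(y)^k$. At points of $A$ it has embedding dimension $n$ and is cut out by $c$ equations, so it is smooth of dimension $n$ there. The normal bundle of $A$ is unchanged, as $k\ge2$. Since $k$ is large, the image of $d$ in $\sO(Y)$ is nonzero, and $dy_1\wedge\dots\wedge dy_s$ does not vanish identically on $X'$ near $A$. So the component of $X'$ containing $A$ dominates $Y$, and the components of its general fiber have positive geometric genus.

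Take a cyclic cover $Y'$ of a smooth compactification of $Y$, branched along a smooth divisor which misses $o$ and is so ample that $Y'$ is of general type. Pull back $X'$, and take the component containing one copy of $A$. Compactify it and resolve singularities without changing a neighborhood of $A$. We obtain $X\to Y'$. The base of the Stein factorization is of general type, and the general fiber has $\kappa\ge0$. Kodaira dimension is additive for fibrations over a base of general type \cite{Vi}, so $\kappa(X)\ge s$. \qed

The theta series in the next proof are modelled on Mumford's construction of degenerating abelian varieties \cite{Mu}. The unipotent part of the holonomy is handled by replacing derivatives with difference quotients.

\begin{proposition}\label{family}
Let $A$ and $N$ be as in Theorem \ref{B}(1), and put $\delta=\delta(N)$ and $s=r-\delta$. Then $s\ge1$, and there is a projective surjective map $\sX\to\DD\subset\C^s$ from a connected manifold such that
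\begin{enumerate}
\item the components of the general fiber are birational to abelian varieties;
\item a neighborhood of the zero section of $N$ is isomorphic to an open subset of $\sX$, the zero section lying in the central fiber.
\end{enumerate}
\end{proposition}

\proof Write $\ee(x)=\exp(2\pi ix)$ and $A=\C^g/\Lambda$ with $\Lambda=\Delta\Z^g\oplus\tau\Z^g$. Here $\tau$ is symmetric with positive definite imaginary part, and $\Delta$ is diagonal with entries in $4\Z_{>0}$. Elements of $\Lambda$ are written $\lambda=\Delta\mu+\tau\nu$. Let $\rho:\Lambda\to GL(V)$ be the monodromy of $N$, so that
$$N=(\C^g\times V)/\Lambda,\qquad\lambda(z,v)=(z+\lambda,\rho(\lambda)v).$$
The group $\Gamma=\Hol(N)$ is commutative. So $\Gamma=T\times H\times U$ with $T$ a torus, $H$ finite and $U$ a vector group. Change $v$ to $\exp(-l(z))v$ for a suitable linear map $l:\C^g\to\mathrm{Lie}(T\times U)$. We may then assume $\rho(\Delta\Z^g)\subset H$. The new $\rho$ still takes values in $\Gamma$, and $\Lambda$ still maps onto $H$.

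\medskip\noindent{\em Step 1. Coordinates on $V$.}
The weights $\chi_i$ of $T\times H$ on $V$ generate its character group and correspond to the $L_i$. A unitary flat line bundle is trivial only if its monodromy is trivial, so $\prod\chi_i^{m_i}=1$. As all $m_i$ are positive, every character of $T\times H$ occurs in $\C[V]$, and the trivial one occurs in positive degree. Since $U$ is unipotent, every weight that occurs in a given degree is the weight of a nonzero $U$-invariant polynomial of that degree.

Let $R=\C[V]^\Gamma$; we have just seen that $R\ne\C$. Choose nonzero $H\times U$-invariant polynomials $t_1,\dots,t_a$ whose weights form a basis of the characters of $T$. For each character $\psi$ of $H$ choose a nonzero $T\times U$-invariant polynomial $f_\psi$ of weight $\psi$. Each of these polynomials divides a nonzero element of $R$.

Let $K$ be the fraction field of $R$. The finitely generated $K$-algebra $\C[V]^{T\times H}\otimes_RK$ has ring of $U$-invariants $K$. A nonzero $U$-stable ideal contains a nonzero invariant, so it is the unit ideal, also after extension to $\overline K$. The spectrum is therefore a torsor under a quotient of the vector group $U_K$, and such a torsor is trivial. So the algebra is a polynomial ring $K[u_1,\dots,u_b]$ on which $U_K$ acts transitively by translations. After multiplying by elements of $R$, we may assume that $u_j\in\C[V]^{T\times H}$ and $u_j\circ\gamma-u_j\in R$ for $\gamma\in U$.

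Consequently there is $0\neq h\in R$ with $h(0)=0$, divisible by all $t_j$ and $f_\psi$, such that $\C[V][1/h]$ is a free module over $R_h=R[1/h]$ with basis
$$f_\psi t^\alpha u^\beta\qquad(\alpha\in\Z^a,\ \beta\in\Z^b_{\ge0}).$$
Thus $R$ has transcendence degree $r-a-b$. A general orbit is mapped by $(t,u)$ onto $(\C^*)^a\times\C^b$. Hence $\delta=a+b$, and $R$ has transcendence degree $s\ge1$. The element $\lambda$ acts by
$$f_\psi\mapsto\psi(\lambda)f_\psi,\qquad t^\alpha\mapsto\ee(\alpha\cdot B_1\nu)\,t^\alpha,\qquad u\mapsto u+B_2\nu,$$
where $B_1$ is a constant $a\times g$ matrix and $B_2$ is a $b\times g$ matrix over $R$.

\medskip\noindent{\em Step 2. Sections on $N$.}
The factor $j_\lambda(z)=\ee(-\frac12\nu\cdot\tau\nu-\nu\cdot z)$ defines a line bundle $\sL$ on $A$ which is the fourth power of an ample one. We denote its pull back to $N$ by $\sL$ too. The bundles $\sL\otimes L_i^{-1}$ are spanned and have no $H^1$, so $\sL\otimes N^*$ is spanned. Hence a basis $(s_k)$ of
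$$H^0(A,\sL)\oplus H^0(A,\sL\otimes N^*)\subset H^0(N,\sL)$$
defines a map to projective space which embeds $A$ and is an immersion at all points of $A$.

For each $\psi$ choose a basis of the entire functions with $\theta(z+\lambda)=\psi(\lambda)^{-1}j_\lambda(z)\theta(z)$. Altogether we get $|H|\det\Delta$ linearly independent functions $\theta_i$, with characters $\psi_i$. For $\alpha\in\Z^a$ and $\zeta\in\C^b$ put
$$E_i(\alpha,\zeta)=f_{\psi_i}\,t^\alpha\,\ee(\zeta\cdot u)\,\theta_i(z+B_1^{\sf T}\alpha+B_2^{\sf T}\zeta).$$
Since $j_\lambda(z+c)=\ee(-\nu\cdot c)j_\lambda(z)$, this is a section of $\sL$ on $\{h\ne0\}$. It remains one if $\zeta$ is replaced by a vector with entries in $R$.

We claim that each $s_k$ is a finite $R_h$-linear combination of derivatives $\partial_\zeta^\beta E_i(\alpha,0)$. Consider any section which is a finite sum $\sum c_{\psi\alpha\beta}f_\psi t^\alpha u^\beta$ with $c_{\psi\alpha\beta}\in\sO(\C^g)\otimes R_h$. The $s_k$ and the derivatives have this form. If $|\beta|$ is maximal, comparison of coefficients shows that $c=c_{\psi\alpha\beta}$ satisfies
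$$c(z+\lambda)=\psi(\lambda)^{-1}j_\lambda(z+B_1^{\sf T}\alpha)\,c(z).$$
So $c$ is an $R_h$-linear combination of the $\theta_i(z+B_1^{\sf T}\alpha)$ with $\psi_i=\psi$. On the other hand $\partial^\beta_\zeta E_i(\alpha,0)$ is a nonzero constant multiple of $\theta_i(z+B_1^{\sf T}\alpha)f_{\psi_i}t^\alpha u^\beta$, plus terms of lower degree in $u$. The claim follows by induction on this degree.

Fix these expressions for the $s_k$. Replace every derivative by the iterated difference quotient with step $h^M$. By Taylor's formula the error in a derivative is $h^Mt^\alpha$ times a holomorphic function on $\C^g\times V$. So for $M\gg0$ the total error is holomorphic and divisible by $h^2$. Fix such an $M$, and for $\eta=(\alpha,\gamma)\in\Z^a\times\Z^b=\Z^\delta$ put $E_{i,\eta}=E_i(\alpha,h^M\gamma)$. We have shown:
\begin{equation}\label{approx}
\mbox{modulo $h^2$, each $s_k$ is a finite $R_h$-linear combination of the $E_{i,\eta}$.}
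\end{equation}
Let $w=(\frac1{2\pi i}\log t,\,h^Mu)$, and let $B$ be the $\delta\times g$ matrix with blocks $B_1$ and $h^MB_2$. Then
$$E_{i,\eta}=f_{\psi_i}\,\ee(\eta\cdot w)\,\theta_i(z+B^{\sf T}\eta).$$

\medskip\noindent{\em Step 3. Theta series.}
Choose $\ell\in4\Z_{>0}$ such that all $\eta$ used in (\ref{approx}) lie in the open cube $(-\ell/2,\ell/2)^\delta$. Let $q=h^{M'}$ with $M'\gg0$. For $\xi\in\Z^\delta\cap(-\ell/2,\ell/2]^\delta$ put
$$\Theta_{i,\xi}=\sum_{\eta\in\xi+\ell\Z^\delta}q^{\|\eta\|^2-\|\xi\|^2}E_{i,\eta},$$
where $\|\cdot\|$ is the euclidean norm. Theta functions grow at most like $\exp(c\|z\|^2)$, and the $t_j$ divide $h$. So $h^{\|\eta\|^2}E_{i,\eta}$ is holomorphic, and on a fixed bounded subset of $\C^g\times V$ it is bounded by $c_1^{1+\|\eta\|^2}$ for a constant $c_1$. In each sum we have $\|\eta\|\ge\|\xi\|$. Moreover
$$\|\eta\|^2-\|\xi\|^2\ge c_2(1+\|\eta\|^2)$$
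for a constant $c_2>0$, except for the finitely many terms with $\|\eta\|=\|\xi\|$. If $\xi$ lies in the open cube, the only exception is $\eta=\xi$.

It follows that $\Theta_{i,\xi}$ is a meromorphic section of $\sL$ on a small connected neighborhood $\sU$ of $A$ in $N$, with poles only along $h=0$. For $\xi$ in the open cube, $\Theta_{i,\xi}-E_{i,\xi}$ is holomorphic and divisible by any prescribed power of $h$ once $M'$ is large. By (\ref{approx}) we obtain $R_h$-linear combinations $\tilde s_k$ of the $\Theta_{i,\xi}$ which are holomorphic and congruent to $s_k$ modulo $h^2$. Add to these the sections $h^{M''}\Theta_{i,\xi}$, with $M''$ so large that they are holomorphic. As $h$ vanishes on $A$, the $\tilde s_k$ and $s_k$ agree to first order along $A$. So after shrinking $\sU$, our sections define an embedding
$$\Psi:\sU\to\PP^m .$$

\medskip\noindent{\em Step 4. The abelian varieties.}
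Choose a normal, finitely generated, graded, $H$-stable subalgebra $R'\subset\C[V]^{T\times U}$ of transcendence degree $s$. We take it large enough to contain $h$, all $f_\psi$ and $h/f_\psi$, the entries of $B$, and the numerators of the coefficients used in $\Psi$. A homogeneous system of parameters $y_1,\dots,y_s$ of $(R')^H\subset R$ defines a finite map $\Spec R'\to\C^s$, and also a map $y:N\to\C^s$ with $y(A)=0$. Let $\Omega\subset\Spec R'$ be the preimage of a small polydisc $\DD$. It is a connected normal neighborhood of the vertex. On it $B$ is bounded and $|q|$ is as small as we like.

Fix $p\in\Omega$ with $h(p)\ne0$. Give all elements of $R'$ their values at $p$, and regard $(z,w)\in\C^{g+\delta}$ as free variables. Write $q(p)=\ee(\sigma/2)$. As $\mathrm{Im}\,\sigma$ is large, the symmetric matrix
$$\Pi=\begin{pmatrix}\tau&B^{\sf T}\\B&\sigma I\end{pmatrix}$$
has positive definite imaginary part. Up to a nonzero constant, $\Theta_{i,\xi}$ becomes
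$$\vartheta_{i,\xi}(z,w)=\sum_{\eta\in\xi+\ell\Z^\delta}\ee(\tfrac12\sigma\|\eta\|^2+\eta\cdot w)\,\theta_i(z+B^{\sf T}\eta).$$
Consider the lattice of vectors $(\Delta\mu,\mu')+\Pi k$, where $(\mu,\mu')\in\Z^g\oplus\Z^\delta$ and $k=(\nu,\nu')\in\Z^g\oplus\ell\Z^\delta$. Use the functional equation of $\theta_i$ and shift $\eta$ by $\nu'$. This shows that translation by such a vector multiplies $\vartheta_{i,\xi}$ by
$$\psi_i(\Delta\mu+\tau\nu)^{-1}\,\ee\bigl(-\tfrac12k\cdot\Pi k-k\cdot(z,w)\bigr).$$
The second factor defines an ample line bundle on the quotient torus. Its alternating form is given by $\mathrm{diag}(\Delta,\ell I)$, so it is a fourth power and has $\ell^\delta\det\Delta$ independent sections.

Pass to the sublattice of index $|H|$ on which all $\psi$ are trivial. The $|H|\ell^\delta\det\Delta$ functions $\vartheta_{i,\xi}$ are linearly independent, by their Fourier expansions in $w$. So they form a basis of the sections of a very ample bundle on the corresponding abelian variety. The formulas defining $\Psi$ therefore map $\C^{g+\delta}$ onto an abelian variety $Z_p\subset\PP^m$ of dimension $g+\delta$, whose degree $d$ is independent of $p$. If $(z,v)$ represents a point of $\sU$ and $v$ lies over $p$, then $\Psi(z,v)\in Z_p$.

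\medskip\noindent{\em Step 5. The family.}
The variety $Z_p$ is cut out as a set by the forms of degree $d$ which vanish on it. These are the solutions of a system of linear equations, one for each $(z,w)\in\C^{g+\delta}$. For fixed $(z,w)$ the series $\Theta_{i,\xi}$ converge to holomorphic functions on all of $\Omega$, because $B$ is bounded and $|q|$ is small. So after multiplication by a power of $h$, the coefficients of the system are holomorphic in $p\in\Omega$. Choose a minor of maximal size which does not vanish identically, and let $\Omega^*$ be the set where it and $h$ are nonzero. Cramer's rule gives finitely many forms with coefficients in $\sO(\Omega)$ which cut out $Z_p$ for every $p\in\Omega^*$.

Hence the closure of $\bigcup_{p\in\Omega^*}Z_p\times\{p\}$ in $\PP^m\times\Omega$ is analytic and irreducible, of dimension $g+\delta+s=g+r$. The same holds for its image $\sZ$ under the finite map to $\PP^m\times\DD$. Shrink $\sU$ so that $y(\sU)\subset\DD$. By Step 4 and continuity, $(\Psi,y)$ embeds $\sU$ into $\sZ$. Since the dimensions agree, $\sU$ is a local branch of $\sZ$ at each of its points. So it is an open subset of the normalization of $\sZ$. After shrinking $\DD$ and $\sU$ once more, let $\sX$ be a projective resolution of the normalization which is an isomorphism over its smooth locus. The components of the general fiber of $\sX\to\DD$ are birational to varieties $Z_p$. \qed

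\noindent{\bf Proof of Theorem \ref{B}.}
The abelian variety $A$ is its own good model. Suppose that some $X$ has $\kappa(X)\ge0$. By (\ref{main}) the nef bundle $\det N$ has degree zero on a complete intersection curve. So it is numerically trivial, and $N$ is numerically flat. By \cite[Theorem 1.18]{DPS}, $N$ is a successive extension of unitary flat bundles, hence of line bundles $L_i\in\Pic^0(A)$. The initial form of a pluricanonical section is a nonzero section of $S^kN^*\otimes(\det N)^{-t}$ with $t>0$. This bundle is a successive extension of the line bundles $\bigotimes L_i^{-k_i-t}$ with $k_i\ge0$ and $\sum k_i=k$. One of them has a section and is therefore trivial. This proves (2).

In case (1), the map $\pi_1(C)\to\pi_1(A)$ is onto for a test curve $C$, so $\delta(N_C)=\delta(N)$. By (\ref{main}) every $X$ has $\kappa(X)\le r-\delta$. By (\ref{family}) and (\ref{alg}) this value is attained. \qed

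\begin{remark}
Let $(X,A)$ attain the maximum in Theorem \ref{B}, and let $Y$ be a projective manifold of general type. Then $A\times Y\subset X\times Y$ gives equality in (\ref{main}), with the same $\delta$. So the bound is attained for every nonnegative value of the Kodaira dimension of the submanifold. We do not claim that it is attained for every pair $(A,N)$.
\end{remark}

\noindent{\bf Question} {\it Let $A$ be a projective manifold with $K_A\equiv0$, not necessarily abelian. Let $N$ be a nef bundle which occurs as the normal bundle of $A$ in a projective manifold of nonnegative Kodaira dimension. Does it occur in one of Kodaira dimension $\rank N-\delta(N)$?}

\end{document}
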